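\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\one}{\mathtt{1}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\Sh}{\hat{\mathcal S}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}
\title{Short Proofs for Structured Index Coding\\ and Multi-access Coded Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Index coding describes the delivery phase of coded caching. Reddy and Karamchandani determined, within a factor of two, the optimal rate of the index coding problem formed by all rotations of a symmetric problem, and deduced an achievable rate for multi-access coded caching. We give short, self-contained proofs of these results. Their upper bound, in a slightly sharper form, is read off from one factorization of a word. Their caching bound, in the stronger form recently obtained by Wan, Wei, Cheng and Caire, follows by broadcasting one explicit symmetric polynomial.
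\end{abstract}

\section{Introduction}

In an index coding problem (ICP) \cite{BK}, a server broadcasts to users who each hold some of its files and want some others, and one asks how short the broadcast can be. General bounds come from minrank and acyclic induced subgraphs \cite{BBJK} and from local colorings \cite{SDL}. Exact answers are known for certain cyclically symmetric problems \cite{MCJ}.

Reddy and Karamchandani \cite{RK} studied the union of all rotations of a symmetric problem. Their main theorem is an upper bound on its optimal rate, which they show to be within a factor of two of a lower bound. The proof introduces a virtual user for every file and colors these users. It checks by a modular case analysis that the coloring is proper \cite[Lemmas 4 and 7]{RK}, relates neighboring columns of the file table \cite[Lemma 3]{RK}, counts colors column by column, and applies the local chromatic number theorem of \cite{SDL}. We know of no other proof for the whole class. For unions of two problems, better bounds appear in \cite{KK}, again through local colorings.

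The motivation comes from coded caching \cite{MN}, in the multi-access form (MACC) of \cite{HKD}. For the placement of \cite{RK0}, the paper \cite{RK} obtains a delivery rate by decomposing the requests into structured ICPs, with a separate argument for periodic patterns. Wan, Wei, Cheng and Caire \cite{WWCC} recently found the optimal delivery rate for this placement, using determinants of submatrices of a random matrix as coding coefficients. Their theorem implies the caching bound of \cite{RK}. It concerns the delivery problem as a whole rather than the individual ICPs.

This paper contributes the following.
\begin{enumerate}
\item We prove the main theorem of \cite{RK} from a single identity, equation \eqref{eq:key}. It shows at once what each user can decode and how much must be sent, so the three lemmas and the column-by-column count are not needed. It also gives a sharper bound.
\item We recover the factor of two and all the exact rates in \cite{RK}. The same identity extends one exact result from two rotations to any number.
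\item We prove the caching bound of \cite{RK}, and the achievability of the rate of \cite{WWCC}, with no decomposition into ICPs, no determinants and no random choice. The code works over every field with at least as many elements as there are users, and it is decoded by back-substitution.
\end{enumerate}

Several ingredients are borrowed. The sums $y_c$ below are sums over the color classes of \cite{RK}, so what is new in the first item is the analysis and not the code. Compressing partly known symbols by an MDS code goes back to \cite{BK,SDL}, and \cite{CWLZC} also compresses multicast sums in the MACC setting. Our lower bound is the acyclic argument of \cite{BBJK}, written out for the set of files chosen in \cite{RK}. The caching rate is due to \cite{WWCC}, where each user likewise cancels all interference by a linear operation. Vanishing polynomials and triangular evaluation are standard tools of the linear algebra method \cite{BF,Alon}.

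Sections \ref{sec:not}--\ref{sec:pre} give the notation, the problem and the one algebraic fact we need. Sections \ref{sec:icp} and \ref{sec:macc} state the ICP and MACC results, numbered as their counterparts in \cite{RK}, and Section \ref{sec:con} concludes. The theorems are proved in the Appendix.

\section{Notations}\label{sec:not}
\begin{itemize}
\item $[n]=\{1,\dots,n\}$.
\item $K$ is the number of users. Indices of users and caches are taken modulo $K$.
\item In a word, $\zero^a$ and $\one^a$ denote runs of $a$ equal letters, empty if $a=0$. Positions in a word are numbered from $0$.
\item $\widehat{\mathbf b}$ is the largest entry of a vector $\mathbf b$.
\end{itemize}

\section{Setting}\label{sec:set}
Fix integers $i,L\ge1$ and $a_1,\dots,a_i\ge0$, and let
\begin{equation}\label{eq:K}
K=1+(i-1)L+\sum_{j=1}^i a_j .
\end{equation}
Subscripts of $a$ are taken modulo $i$, so $a_0=a_i$. The $\overline{(a_i,\dots,a_1)}_L$-ICP of \cite{RK} has $K$ users and a table of files $x_{b,p}$, with rows $b\in[K]$ (taken modulo $K$) and columns $p\in[i]$. User $k$ wants $x_{k,1},\dots,x_{k,i}$, and knows $x_{b,p}$ exactly when
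\[
b\equiv k+\sum_{j=1}^{v}a_{p-j}+(v-1)L+r \pmod K
\quad\text{for some } v\in[i-1],\ r\in[L].
\]

We restate this definition as a word. Mark a file $\star$ if User $k$ wants it, $\one$ if the user knows it, and $\zero$ otherwise. Then, for every $k$, the files $x_{k,p},x_{k+1,p},\dots,x_{k+K-1,p}$ spell
\begin{equation}\label{eq:word}
\star\,(\zero^{a_{p-1}}\one^L)\cdots(\zero^{a_1}\one^L)\;\zero^{a_i}\;(\one^L\zero^{a_{i-1}})\cdots(\one^L\zero^{a_p}),
\end{equation}
with $p-1$ brackets before $\zero^{a_i}$ and $i-p$ brackets after it.

Each file has $F$ bits, and $F$ may be taken large. The rate of a broadcast is its length divided by $F$. The optimal rate $R^*$ is the infimum of the rates at which every user can recover the files it wants. In \cite{RK} the parameters are rotated so that $a_i$ is the largest. This choice gives the best upper bound, but our proofs hold for every rotation.

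\section{Preliminaries}\label{sec:pre}
We regard files (in Section \ref{sec:macc}, subfiles) as elements of a finite field $\mathbb F$ with $|\mathbb F|\ge K$, and fix distinct $\alpha_1,\dots,\alpha_K\in\mathbb F$.

\begin{lemma}\label{lem:vdm}
A user who knows all but at most $R$ of $y_1,\dots,y_K\in\mathbb F$ can find the others from the $R$ symbols $\sum_c\alpha_c^{\,r}y_c$, $0\le r<R$.
\end{lemma}

Indeed, suppose that $m\le R$ values are missing. After the known terms are subtracted, the first $m$ symbols form a square Vandermonde system with distinct nodes.

\section{ICP main results}\label{sec:icp}
The lower and upper bounds of \cite{RK} are
\begin{align*}
R_l&=\sum_{j=1}^i(a_j+1)=K-(i-1)(L-1),\\
R_u&=\min\{2(K-(i-1)L)+i-2-a_i,\ K\}.
\end{align*}
Substituting \eqref{eq:K} into $R_u$ gives
\begin{equation}\label{eq:Ru}
R_u=R_l+\min\Big\{\sum_{j<i}a_j,\ (i-1)(L-1)\Big\}.
\end{equation}
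Our bound takes the minimum term by term, so it is never larger:
\[
R_s=R_l+\sum_{j<i}\min\{a_j,\,L-1\}.
\]

\begin{theorem}\label{thm:ub}
Every $\overline{(a_i,\dots,a_1)}_L$-ICP satisfies $R^*\le R_s\le R_u$.
\end{theorem}

The server shifts the columns until their runs $\zero^{a_i}$ line up, adds them, and applies Lemma \ref{lem:vdm}. The proof is in Appendix \ref{app:ub}, and the next example shows the pattern it uses.

\begin{example}
In the $\overline{(2,1,0)}_2$-ICP we have $K=8$. Put $y_c=x_{c-5,1}+x_{c-3,2}+x_{c,3}$. User $k$ marks the three summands of $y_{k+t}$ as follows:
\[
\begin{array}{c||c|cc|c|c|c|cc}
t&0&1&2&3&4&5&6&7\\\hline
p=3&\star&\zero&\one&\one&\one&\one&\zero&\zero\\
p=2&\one&\one&\zero&\star&\one&\one&\zero&\zero\\
p=1&\one&\one&\zero&\one&\one&\star&\zero&\zero
\end{array}
\]
The user already knows $y_{k+4}$, so seven symbols reveal all eight sums. Each $\star$ is added only to known files, so the user decodes.
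\end{example}

The inequality $R_s\le R_u$ can be strict. The $\overline{(3,3,0)}_2$-ICP has $R_s=10$ and $R_u=11$.

\begin{theorem}\label{thm:lb}
Every $\overline{(a_i,\dots,a_1)}_L$-ICP satisfies $R^*\ge R_l$.
\end{theorem}

The proof is in Appendix \ref{app:lb}. Since $\sum_{j<i}a_j\le R_l$, equation \eqref{eq:Ru} gives $R_u\le2R_l$, and the factor of two follows.

\begin{corollary}
Every $\overline{(a_i,\dots,a_1)}_L$-ICP satisfies $R_u/R^*\le2$.
\end{corollary}

\subsection{Exact transmission rate}
The two theorems meet when the sum in $R_s$ vanishes.

\begin{corollary}
If $a_1=\dots=a_{i-1}=0$, then $R^*=R_l$. If $L=1$, then $R^*=R_l=K$.
\end{corollary}

The lower bound is also attained under a divisibility condition.

\begin{theorem}\label{thm:exact}
If $R_l$ divides $L-1$, then $R^*=R_l$.
\end{theorem}

For $i=2$ we have $K=R_l+L-1$, so the condition says that $a_1+a_2+2$ divides $K$. That case is \cite[Theorem 5]{RK}. The proof for all $i$ is in Appendix \ref{app:exact}.

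\section{Multi-access Coded Caching (MACC) Problem}\label{sec:macc}
A server holds $N$ files $\mathcal F_1,\dots,\mathcal F_N$ of unit size. There are $K$ caches of size $M$, and User $k$ reads caches $k,\dots,k+L-1$. After the caches are filled, each User $k$ announces a request $d_k\in[N]$, and the server answers with one broadcast. Let $R^*(M)$ be the optimal worst-case rate when the caches hold uncoded parts of files. Throughout,
\[
M=wN/K,\qquad w\in[\lfloor K/L\rfloor],\qquad n=K-wL.
\]

\subsection{Uncoded placement policy}
We use the placement of \cite{RK0,RK}. Cache $c$ is read by the \emph{block} of users $\{c-L+1,\dots,c\}$. Let $\Sh$ consist of the $w$-subsets $s\subseteq[K]$ whose $w$ blocks are disjoint, and let $U_s$ be the set of $n$ users outside these blocks. Split each file $\mathcal F_d$ into equal subfiles $\mathcal F_{d,s}$, $s\in\Sh$, and store $\mathcal F_{d,s}$ in the caches of $s$. Exactly the users in $U_s$ lack this subfile.

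A member of $\Sh$ containing a given cache is specified by the $w$ gaps between its blocks, which are non-negative and sum to $n$. So there are $\binom{n+w-1}{w-1}$ such members, and
\[
|\Sh|=\frac Kw\binom{n+w-1}{w-1}.
\]
Each cache thus holds a fraction $w/K$ of every file, as required.

\subsection{Delivery policy}
For $s\in\Sh$ and $k\in U_s$, let
\[
f_{k,s}(z)=\prod_{u\in U_s\setminus\{k\}}(z-\alpha_u).
\]
The server broadcasts the symmetric polynomial
\begin{equation}\label{eq:P}
P(z_0,\dots,z_w)=\sum_{s\in\Sh}\ \sum_{k\in U_s}\mathcal F_{d_k,s}\,f_{k,s}(z_0)f_{k,s}(z_1)\cdots f_{k,s}(z_w),
\end{equation}
by sending one coefficient for each multiset of exponents.

The rate proved achievable in \cite[Theorem 6]{RK} is
\begin{equation}\label{eq:Rnew}
R_{\rm new}(M)=\frac{1}{(w+1)|\Sh|}\sum_{\mathbf b\in\mathcal B}\min\{2n+w-1-\widehat{\mathbf b},\ K\},
\end{equation}
where $\mathcal B$ is the set of vectors of $w+1$ non-negative integers with sum $n-1$.

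\begin{theorem}\label{thm:macc}
For every request pattern, each user can recover its file from $P$ and its caches. Consequently,
\[
R^*(M)\le\frac{n(n+w)}{K(w+1)}\le R_{\rm new}(M).
\]
\end{theorem}

The proof, in Appendix \ref{app:macc}, uses none of the preceding results. The middle expression is the rate of \cite[Theorem 1]{WWCC}, where it is also shown to be optimal for this placement when $N\ge K$.

\begin{example}
Let $K=8$ and $L=w=2$, so that $n=4$ and $|\Sh|=20$. The server sends $20$ coefficients. The rate is $1$, whereas $R_{\rm new}=68/60$. User $8$ obtains $\mathcal F_{d_8,\{5,7\}}$ from $P(\alpha_8,\alpha_5,\alpha_7)$, then $\mathcal F_{d_8,\{4,7\}}$ from $P(\alpha_8,\alpha_4,\alpha_7)$, and so on through its ten missing subfiles.
\end{example}

\section{Conclusions}\label{sec:con}
The upper bound of Reddy and Karamchandani follows from one factorization of the side-information word. Their caching bound, and the optimal delivery rate for their placement, are achieved by one explicit polynomial. These arguments do not determine the exact rate of a general $\overline{(a_i,\dots,a_1)}_L$-ICP, which lies between $R_l$ and $R_s$.

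\appendices

\section{Proof of Theorem \ref{thm:ub}}\label{app:ub}
Put
\[
t_p=\sum_{j=p}^{i-1}(L+a_j),\qquad y_c=\sum_{p=1}^i x_{c-t_p,\,p}\quad(c \text{ modulo } K).
\]
Fix User $k$, and let $W_p$ be the word spelled by the $p$th summands of $y_k,y_{k+1},\dots,y_{k+K-1}$. It is the word \eqref{eq:word} with its last $t_p$ letters moved to the front:
\[
W_p=(\one^L\zero^{a_{i-1}})\cdots(\one^L\zero^{a_p})\,\star\,(\zero^{a_{p-1}}\one^L)\cdots(\zero^{a_1}\one^L)\;\zero^{a_i}.
\]
Detach from each bracket the letter farthest from $\star$. This gives
\begin{equation}\label{eq:key}
W_p=e_i\,B_{i-1}\,e_{i-1}\cdots B_1\,e_1\,\zero^{a_i},\qquad
e_j=\begin{cases}\star&j=p,\\ \one&j\ne p,\end{cases}\qquad
B_j=\begin{cases}\one^{L-1}\zero^{a_j}&j\ge p,\\ \zero^{a_j}\one^{L-1}&j<p.\end{cases}
\end{equation}
The lengths of the factors do not depend on $p$, so each factor occupies the same positions in all $i$ words. In particular, $e_j$ is at position $t_j$.

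The user knows $y_{k+t}$ unless some word has a letter other than $\one$ at position $t$. Such a position is one of the $i$ positions $t_j$, or one of the final $a_i$ positions, or one of the first $a_j$ or last $a_j$ positions of some $B_j$. Since $B_j$ has length $a_j+L-1$, the user lacks at most
\[
i+a_i+\sum_{j<i}\min\{2a_j,\ a_j+L-1\}=R_s
\]
of the sums. The server sends the $R_s$ symbols of Lemma \ref{lem:vdm}, which do not depend on $k$, and the user learns every $y_c$.

At position $t_p$, the word $W_p$ has $\star$ and every other word has $\one$. Hence $y_{k+t_p}$ is $x_{k,p}$ plus known files, and the user recovers $x_{k,p}$ for each $p$. Thus $R^*\le R_s$, and $R_s\le R_u$ by \eqref{eq:Ru}. \done

\section{Proof of Theorem \ref{thm:lb}}\label{app:lb}
Call $x_{b,p}$ \emph{free} if $1\le b\le a_{p-1}+1$. There are $R_l$ free files. Set all other files to zero. If $x_{b,p}$ is free and $1\le k\le b$, then $0\le b-k\le a_{p-1}$, so by \eqref{eq:word} User $k$ does not know it. The side information of User $k$ therefore consists of zeros and of files wanted by Users $1,\dots,k-1$.

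Given only the broadcast, we can thus run the decoders of Users $1,2,\dots,K$ in turn and recover every free file. So the broadcast takes at least $2^{FR_l}$ values, and $R^*\ge R_l$. \done

\section{Proof of Theorem \ref{thm:exact}}\label{app:exact}
Here $R_l$ divides $K=R_l+(i-1)(L-1)$. For each residue class modulo $R_l$, the server sends the sum of the $y_c$ with $c$ in that class.

In any of the words \eqref{eq:key}, delete the run $\one^{L-1}$ from every $B_j$. The surviving letters keep their positions modulo $R_l$ and form a word of length $R_l$, so they lie in distinct classes. Hence every letter in the class of $t_p$, other than $e_p$, is a deleted $\one$. The transmission for the class of $k+t_p$ is therefore $x_{k,p}$ plus files known to User $k$. This gives $R^*\le R_l$, and Theorem \ref{thm:lb} gives equality. \done

\section{Proof of Theorem \ref{thm:macc}}\label{app:macc}
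If $n=0$, no user lacks anything and all three quantities are zero. Assume $n\ge1$.

\emph{Decoding.} After a cyclic relabeling, it suffices to treat User $K$. Call $s=\{s_1<\dots<s_w\}\in\Sh$ \emph{missing} if $K\in U_s$. Its blocks are then disjoint intervals of $[K-1]$, with right endpoints $s_1,\dots,s_w$. For each missing $t=\{t_1<\dots<t_w\}$, the user computes
\[
P(\alpha_K,\alpha_{t_1},\dots,\alpha_{t_w}).
\]
In \eqref{eq:P}, the terms with $K\notin U_s$ are known to the user and can be subtracted. The terms with $K\in U_s$ and $k\ne K$ vanish, because $f_{k,s}(\alpha_K)=0$.

What remains is a linear combination of the wanted subfiles $\mathcal F_{d_K,s}$. The coefficient of $\mathcal F_{d_K,s}$ is nonzero exactly when every $t_j$ lies in a block of $s$, which is the case for $s=t$. The $t_j$ are at least $L$ apart, so a block contains at most one of them. A nonzero coefficient therefore forces $t_j$ into the $j$th block of $s$, and so $t_j\le s_j$ for every $j$. Thus the combination involves $\mathcal F_{d_K,t}$, and otherwise only subfiles with $\sum_j s_j>\sum_j t_j$. The user recovers all missing subfiles in decreasing order of this sum.

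\emph{Rate.} The polynomial $P$ is symmetric and has degree less than $n$ in each of its $w+1$ variables. It is therefore specified by $\binom{n+w}{w+1}$ coefficients, each the size of one subfile. The rate is
\[
\frac{1}{|\Sh|}\binom{n+w}{w+1}=\frac{n(n+w)}{K(w+1)}.
\]
Finally, $\widehat{\mathbf b}\le n-1$ and $K\ge n+w$, so each of the $\binom{n+w-1}{w}$ summands in \eqref{eq:Rnew} is at least $n+w$. Hence
\[
|\Sh|\,R_{\rm new}(M)\ge\frac{n+w}{w+1}\binom{n+w-1}{w}=\binom{n+w}{w+1},
\]
which is the second inequality. \done

\end{document}
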